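\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Agt}{\mathit{Agt}}
\newcommand{\env}{\mathsf{env}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\turn}{\mathsf{turn}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\fit}{\mathsf{fit}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Ev}{\mathbf{F}}
\newcommand{\Arch}{\mathfrak{A}}
\newcommand{\EXP}[1]{\mbox{$#1$-\textnormal{\textsc{Exptime}}}}
\newcommand{\TOWER}{\textnormal{\textsc{Tower}}}

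\title{The Exact Complexity of Reachability Games\\ in Dynamic Epistemic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of strategy synthesis in the games based on Dynamic Epistemic Logic (DEL) of Maubert, Pinchinat and Schwarzentruber. For propositional actions and objectives of modal depth $k$, we show that controller synthesis is \EXP{(k+1)}-complete, and that distributed strategy synthesis for $n$ hierarchically informed players is \EXP{(n+k+1)}-complete. These results come from a classification that allows epistemic preconditions and assumes no hierarchy in the initial model. Fix a team, a preorder that compares how well the agents observe actions, and the agents whose knowledge may be mentioned in the preconditions and in the objective. From these data and $k$ we define a combinatorial height $h$. Synthesis is \EXP{(h+1)}-complete if $h$ is finite. Otherwise it is \TOWER-complete or undecidable, according to an explicit criterion. We also obtain the exact complexity for epistemic temporal objectives.
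\end{abstract}

\section{Introduction}

In a card game or a distributed protocol, several players may have to bring about a state of knowledge together, against an adversary and from partial views of what happens. Maubert, Pinchinat and Schwarzentruber~\cite{MPS19} model such situations as reachability games whose moves are actions of Dynamic Epistemic Logic (DEL)~\cite{DHK07}. For public announcements and public actions they give completeness results. For propositional actions they prove that controller synthesis is in \EXP{(k+1)} when the objective has modal depth $k$. They also prove that distributed strategy synthesis is decidable for such actions when the team is hierarchically informed, both in the initial model and in the action model. They give no matching lower bounds for these two results. With unrestricted preconditions both problems are undecidable.

\begin{table}[ht]
\centering\small
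\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{5.7cm}|p{3.7cm}|p{4.7cm}|}
\hline
Problem & In \cite{MPS19} & Here\\ \hline
Controller, propositional actions & in \EXP{(k+1)} & \EXP{(k+1)}-c\\ \hline
$n$ hierarchical players, propositional actions & decidable & \EXP{(n+k+1)}-c\\ \hline
$n$ hierarchical players, preconditions and objective of any depth about their own knowledge & decidable if actions are propositional & \EXP{(n+1)}-c\\ \hline
Any architecture of finite height $h$ & & \EXP{(h+1)}-c\\ \hline
Any architecture of infinite height & undecidable in general & \TOWER-c or undecidable\\ \hline
\end{tabular}
\caption{Complexity of synthesis (Theorem~\ref{thm:main}, Example~\ref{ex} and Corollary~\ref{cor}). The modal depth of the objective is at most $k$.}
\label{table}
\end{table}

Imperfect information enters a DEL game in three places: the preconditions test knowledge, the objective nests knowledge, and the strategies must respect the observations of the players. We show that one rule governs all three. List some agents whose knowledge may occur in preconditions, then at most $k$ agents whose knowledge may occur in the objective, then some members of the team. Require that the first agent may miss something, and that each later one may miss something that the previous one observes. If $h$ is the greatest length of such a list, then synthesis is \EXP{(h+1)}-complete.

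In particular the problem is decidable if and only if the team is totally ordered by its observation of actions, and so are the agents mentioned in preconditions. The two groups need not be comparable with each other, and no hierarchy is needed in the initial model. Thus public actions and hierarchical information, which are treated separately in~\cite{MPS19,MMPSS20}, fall under one theorem. Table~\ref{table} collects the results.

\paragraph*{Related work}
The decidability results of~\cite{MPS19} were extended to objectives in the epistemic temporal logic LTLK in~\cite{MMPSS20}. That paper proves \EXP{2}-completeness for public actions, and decidability for propositional actions with hierarchical information. In the latter case both papers rely on decidability results for explicit arenas~\cite{Puc10,MM18}.

Without knowledge operators, each level of a hierarchical team is known to cost one exponential, and incomparable players lead to undecidability~\cite{PR79,PRA01,PR90,KV01,FS05}; see also~\cite{BMMRV21}. Tight bounds in the nesting of knowledge are known for strategies with perfect information~\cite{BMP15} and for model checking~\cite{BMM24}, on explicit arenas and with temporal specifications. Composing the known algorithms suggests the upper bound $n+k+1$. We show that none of these exponentials can be saved in the worst case, and we determine which ones can be saved in each architecture.

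In epistemic planning, epistemic preconditions are decidable for one S5 agent~\cite{BA11} and undecidable for two~\cite{AB13}; see~\cite{Ach26} for a recent strengthening. Restrictions on how the relations of different agents interact are studied for planning in~\cite{BFMT23} and for the epistemic $\mu$-calculus in~\cite{BDE13}. Both sources of undecidability in our classification are therefore known, and we only have to realise them in an arbitrary architecture.

Our upper bound uses nested information sets in the style of van der Meyden~\cite{Mey98}, and the elimination of players by tree automata~\cite{PR90,KV01}. Our lower bound uses nested counters, which go back to Stockmeyer~\cite{Sto74} and, in games, to Peterson and Reif~\cite{PR79}. We design the counters so that a precondition, a knowledge operator and a player can each verify one, which lets us stack the three mechanisms without loss.

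\section{Background in DEL games}

We write $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. A quantity is \emph{$j$-exponential} if it is at most $\exp_j(\poly(N))$, where $N$ is the size of the input. The class \TOWER{} consists of the problems solvable in time $\exp_{e(N)}(1)$ for some elementary function $e$. Completeness for \TOWER{} refers to elementary reductions~\cite{Sch16}, and for the other classes to polynomial-time reductions.

\subsection{The DEL setting}

Epistemic formulas are built from atoms with Boolean connectives and operators $K_a$, where $a$ ranges over a finite set $\Agt$ of agents. We write $\hat K_a$ for $\neg K_a\neg$. The \emph{modal depth} of a formula is its nesting depth of knowledge operators.

\begin{definition}
An \emph{epistemic model} $\mathcal M=(W,(\sim_a)_{a\in\Agt},V)$ consists of a finite nonempty set of worlds, an equivalence relation for each agent, and a valuation $V(w)$ for each world. An \emph{action model} $\mathcal A=(A,(\sim^{\mathcal A}_a)_{a\in\Agt},\pre,\post)$ consists of a finite nonempty set of actions, an equivalence relation for each agent, an epistemic formula $\pre(\alpha)$ for each action, and a propositional formula $\post(\alpha,p)$ for each action and each of the finitely many atoms in use. It is \emph{propositional} if its preconditions are.
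\end{definition}

For $u,u'\in A^*$ we write $u\sim_a u'$ if the two words have the same length and are related by $\sim_a^{\mathcal A}$ letter by letter. Classes of worlds, actions and words are denoted by $[\cdot]_a$.

Iterating the DEL product gives the following structure, defined by induction on length. Every world is a \emph{history}. If $wu$ is a history that satisfies $\pre(\alpha)$, then $\alpha$ is \emph{available} at $wu$ and $wu\alpha$ is a history. An atom $p$ holds at $wu\alpha$ if $\post(\alpha,p)$ holds at $wu$. Two histories satisfy $wu\sim_a w'u'$ if $w\sim_a w'$ and $u\sim_a u'$. The formula $K_a\psi$ holds at a history if $\psi$ holds at all histories in its $\sim_a$-class.

\subsection{Games and objectives}

We follow~\cite{MPS19,MMPSS20}, and freely encode variables with finite domains by atoms. A \emph{DEL game} consists of $\mathcal M$, $\mathcal A$, a nonempty set $W_\iota\subseteq W$ of initial worlds, a team $T\subseteq\Agt$ and an objective. In~\cite{MPS19} the set $W_\iota$ is a singleton. Each action belongs to an agent $a$, its precondition implies $\turn=a$, and it assigns a constant to $\turn$. Inputs are assumed to have an available action at every history and to satisfy three hypotheses.
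\begin{enumerate}
\item[(H1)] All worlds agree on $\turn$.
\item[(H2)] Actions that some agent confuses assign the same value to $\turn$.
\item[(H3)] When $\turn=a$, the same actions are available at all $\sim_a$-equivalent histories.
\end{enumerate}

A \emph{play} is an infinite sequence $w\alpha_1\alpha_2\ldots$ whose nonempty finite prefixes are histories. A \emph{distributed strategy} gives, for each $a\in T$, an available action at each history with $\turn=a$. It must be \emph{uniform}, that is, constant on $\sim_a$-classes. Its \emph{outcomes} are the plays that start in $W_\iota$ and follow it, and it is \emph{winning} if they all meet the objective.

A \emph{reachability objective} is an epistemic formula $\varphi$. A play meets it if one of its histories satisfies $\varphi$. An \emph{LTLK objective} may also use the temporal operators $\mathbf X$, $\mathbf U$ and $\Ev$, and must hold at position $0$. Here $K_a\psi$ holds at position $i$ of a play if $\psi$ holds at position $i$ of every play that has a $\sim_a$-equivalent history at that position. In both cases knowledge ranges over all histories, whichever strategy is used.

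In the \emph{controller synthesis problem} of~\cite{MPS19} the agents only observe. The actions are chosen alternately by a controller and an environment, both perfectly informed, and the controller has a reachability objective. In that problem the relations of the agents need not be equivalences.

\section{Distributed strategy synthesis over an architecture}

\subsection{Setting up the architecture}

\begin{definition}
An \emph{architecture} $\Arch=(\Agt,\succeq,T,P,G)$ consists of a preorder $\succeq$ on $\Agt$ with a distinguished greatest element $\env$, a nonempty team $T\subseteq\Agt\setminus\{\env\}$, and sets $P,G\subseteq\Agt$. A DEL game with team $T$ \emph{conforms} to $\Arch$ if
\begin{itemize}
\item $\sim^{\mathcal A}_{\env}$ is the identity, and $a\succeq b$ implies ${\sim^{\mathcal A}_a}\subseteq{\sim^{\mathcal A}_b}$;
\item the preconditions use $K_a$ only for $a\in P$;
\item the objective uses $K_a$ only for $a\in G$.
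\end{itemize}
\end{definition}

So $a\succeq b$ means that $a$ observes actions at least as well as $b$. Nothing is required of the initial model, and $T$, $P$ and $G$ may overlap. An agent $\env$ without actions can be added to any game. We call $a$ \emph{omniscient} if $a\succeq\env$. A set of agents is a \emph{chain} if its members are pairwise comparable. Its \emph{levels} are its classes under the equivalence $a\succeq b\succeq a$.

\begin{definition}[The synthesis problem for $\Arch$ and $k\in\mathbb N\cup\{\infty\}$]
\leavevmode
\begin{itemize}
\item Input: a DEL game that conforms to $\Arch$, with an objective of modal depth at most $k$.
\item Output: yes if $T$ has a winning distributed strategy, and no otherwise.
\end{itemize}
\end{definition}

\subsection{The classification}

\begin{definition}[Height]
A \emph{ladder} is a word $d_1\ldots d_h\in P^*\,G^{\le k}\,T^*$ such that, with $d_0=\env$,
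\[ d_j\not\succeq d_{j-1}\qquad\text{for all }1\le j\le h.\]
The \emph{height} of $(\Arch,k)$ is the supremum of the lengths of its ladders.
\end{definition}

Within a chain a ladder must descend strictly, whereas it can alternate between two incomparable agents as long as it likes. Hence the height is finite exactly when $T$ and $P$ are chains and, in addition, $k$ is finite or $G$ is a chain.

\begin{theorem}\label{thm:main}
Let $(\Arch,k)$ have height $h$, and let $n$ be the number of levels of $T$.
\begin{enumerate}
\item If $h$ is finite, the synthesis problem is \EXP{(h+1)}-complete for reachability objectives, and \EXP{(\max(h,n)+1)}-complete for LTLK objectives.
\item If $h$ is infinite and both $T$ and $P$ are chains, it is \TOWER-complete for both kinds of objective.
\item If $T$ or $P$ is not a chain, it is undecidable, already for propositional reachability objectives.
\end{enumerate}
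The upper bounds also hold when the architecture is part of the input, provided in the first case that $h$ and $n$ are fixed bounds on its height and on the number of levels of its team. The lower bounds hold for games with one world, preconditions of modal depth at most one, and a cyclic order of play in which $\env$ is the only opponent who moves.
\end{theorem}

The non-omniscient levels of a hierarchical team form a ladder. So the two bounds in the first case can differ only if the team has an omniscient member.

\begin{example}\label{ex}
If all agents are omniscient, then actions are public, $h=0$ and $n=1$. We recover the bounds \textsc{Exptime} and \EXP{2} of~\cite{MPS19,MMPSS20}. Now let the team be $a_1\succ\dots\succ a_n$, with $a_1$ not omniscient.
\begin{enumerate}
\item[(a)] If $P,G\subseteq T$, then $h=n$ for every $k$, including $k=\infty$.
\item[(b)] Let $P=\emptyset$ and $G=\{b,c\}$, with $b$ and $c$ incomparable. If $a_n\succeq b$ and $a_n\succeq c$, then $h=\max(n,k)$.
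\item[(c)] If instead $b$ and $c$ are incomparable with every $a_i$, then $h=n+k$.
\end{enumerate}
\end{example}

\begin{corollary}\label{cor}
Consider propositional actions and objectives of modal depth at most $k\in\mathbb N$.
\begin{enumerate}
\item Controller synthesis is \EXP{(k+1)}-complete, already for two S5 agents.
\item Distributed strategy synthesis for $n\ge1$ players with hierarchical information is \EXP{(n+k+1)}-complete, for reachability and for LTLK objectives. Without bounds on $n$ and $k$ it is \TOWER-complete.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bound in the first claim is proved in~\cite{MPS19}. For hardness, take one omniscient player, $P=\emptyset$, and two incomparable agents as $G$. The height is $k$. Since the order of play is cyclic, public dummy moves make the player and $\env$ alternate.

For the second claim, add $\env$ to a given game and order the agents by inclusion of their relations on actions. With $P=\emptyset$, the height is at most $n+k$. Example~\ref{ex}(c) gives hardness.
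\end{proof}

Sections~\ref{sec:upper} and~\ref{sec:lower} prove Theorem~\ref{thm:main}.

\section{Upper bounds}\label{sec:upper}

In this section $T$ and $P$ are chains. We represent the game by a finite automaton whose states have several components, and we record who can observe each component. When a player is eliminated, only the components hidden from her are exponentiated.

\subsection{A finite representation of the game}

\begin{definition}
A \emph{summary} is a finite tuple $f=(f_i)_i$ of \emph{components} $f_i:A^*\to D_i$, each with a finite set of values $D_i$ and an \emph{observer} $o_i\in\Agt$, such that
\begin{enumerate}
\item[(S1)] $u\sim_{o_i}u'$ implies $f_i(u)=f_i(u')$;
\item[(S2)] there is a map $\delta:D\times A\to D$, where $D=\prod_iD_i$, with $f(u\alpha)=\delta(f(u),\alpha)$ for all $u$ and $\alpha$.
\end{enumerate}
It is represented by $f(\varepsilon)$ and the table of $\delta$. The component $f_i$ is \emph{visible} to $a$ if $a\succeq o_i$, and \emph{hidden} from $a$ otherwise.
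\end{definition}

A summary is defined on all words, executable or not. Components visible to $a$ are constant on the $\sim_a$-classes of $A^*$.

\begin{proposition}\label{prop:summary}
One can compute a summary $f$ with polynomially many components, each equipped with a \emph{rank} in $\mathbb N$, such that the following hold.
\begin{enumerate}
\item The pair $(w,f(u))$ determines whether $wu$ is a history. If it is, the pair determines its valuation, its available actions and the truth of every subformula $K_c\psi$ of the objective.
\item For each component of rank $\rho$ there is a ladder $d_1\ldots d_\rho$ such that $d_\rho$ is its observer.
\item For each fixed $\rho$, components of rank $\rho$ have $(\rho+1)$-exponentially many values.
\end{enumerate}
The summary and the tables for the first item are computed in time $\poly(|D|)\cdot2^{\poly(N)}$.
\end{proposition}

\begin{proof}
\emph{The initial model.} Let $f_0(u)$ be the map that sends $w\in W$ to the valuation of $wu$ if $wu$ is a history, and to $\bot$ otherwise. This component has observer $\env$ and rank $0$.

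Suppose that a tuple $f$ contains $f_0$ and that $(w,f(u))$ determines the truth of $\psi$ at $wu$. Put $\Cl_a(u)=\{f(u')\mid u'\sim_a u\}$. For every history $wu$,
\begin{equation}\label{eq:K}
wu\models K_a\psi\iff (w',z)\models\psi\text{ for all }w'\sim_a w\text{ and }z\in\Cl_a(u)\text{ with }z_0(w')\ne\bot .
\end{equation}
This makes no assumption on how the relations of $\mathcal M$ compare. If $a$ is omniscient, then $\Cl_a(u)=\{f(u)\}$.

\emph{The preconditions.} Let $p_1\succ\dots\succ p_r$ represent the non-omniscient levels of $P$. For $1\le j\le r$ define a component with observer $p_j$ and rank $j$ by
\[ f_j(u)=\{(f_0(u'),\dots,f_{j-1}(u'))\mid u'\sim_{p_j}u\}. \]
It satisfies (S1), and $p_1\ldots p_j$ is a ladder. Let $f=(f_0,\dots,f_r)$. Since $f_j,\dots,f_r$ are visible to $p_j$,
\[ \Cl_{p_j}(u)=f_j(u)\times\{(f_j(u),\dots,f_r(u))\}. \]
Thus $f(u)$ determines $\Cl_a(u)$ for every $a\in P$. By~\eqref{eq:K} and induction on formulas, $(w,f(u))$ determines the truth of every precondition, whatever its depth. Consequently $f_0(u\alpha)=\delta_0(f(u),\alpha)$ for a computable map $\delta_0$. Then, for $j=1,\dots,r$ in turn,
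\[ f_j(u\alpha)=\{(\delta_0(z,\alpha'),\dots,\delta_{j-1}(z,\alpha'))\mid z\in\Cl_{p_j}(u),\ \alpha'\sim_{p_j}\alpha\} \]
is a function $\delta_j$ of $f(u)$ and $\alpha$. This proves (S2).

\emph{The objective.} We extend the summary in $\ell$ stages, where $\ell\le k$ is the modal depth of the objective. Let $f$ be the summary before stage $j$, and suppose that it determines the subformulas $K_c\psi$ of depth less than $j$. For each non-omniscient $c\in G$, split $f$ into its part $f^{\mathrm{vis}}$ visible to $c$ and its part $f^{\mathrm{hid}}$ hidden from $c$, and put
\[ g_c(u)=\{f^{\mathrm{hid}}(u')\mid u'\sim_c u\}. \]
We add all the components $g_c$ at once, with $c$ as the observer of $g_c$. The set $\Cl_c(u)$ for the old summary is $\{f^{\mathrm{vis}}(u)\}\times g_c(u)$. Moreover $g_c(u\alpha)$ consists of the hidden parts of the tuples $\delta(z,\alpha')$ with $z\in\Cl_c(u)$ and $\alpha'\sim_c\alpha$. So the extended tuple is a summary. By~\eqref{eq:K} it determines the subformulas $K_c\psi$ of depth $j$.

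For LTLK, read $(w',z)\models\psi$ in~\eqref{eq:K} as saying that $\psi$ holds along all continuations. Once the knowledge subformulas of $\psi$ are treated as atoms, this is LTL model checking on a graph with vertex set $W\times D$. It takes time $\poly(|D|)\cdot2^{O(N)}$~\cite{VW94}.

The part $f^{\mathrm{hid}}$ contains $f_0$. We let the rank of $g_c$ be one more than the greatest rank in $f^{\mathrm{hid}}$. By induction, a hidden component of greatest rank has its ladder in $P^*G^{\le j-1}$. Its observer $o$ satisfies $c\not\succeq o$, so appending $c$ gives a ladder in $P^*G^{\le j}$ for $g_c$.

\emph{Sizes.} There are $s\le1+|P|+\ell|G|$ components. Let $B_\rho$ be the greatest number of values of a component of rank at most $\rho$. Then $B_0\le(2^N+1)^N$ and $B_{\rho+1}\le2^{(B_\rho)^s}$, which gives the third item. All tables are filled in by the formulas above. Their entries at tuples that are not of the form $f(u)$ are irrelevant.
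\end{proof}

\subsection{Eliminating the players}

An $O$-tree over $\Lambda$ is a map $O^*\to\Lambda$. We use four standard facts on parity tree automata.
\begin{itemize}
\item \emph{Simulation}~\cite{MS95}. An alternating automaton with $s$ states is equivalent to a nondeterministic one with $2^{\poly(s)}$ states and $\poly(s)$ priorities. The latter is computable in time polynomial in the size of the former and in $2^{\poly(s|O|)}$.
\item \emph{Projection.} A coordinate of the labels can be projected away from a nondeterministic automaton without changing its states or priorities.
\item \emph{Narrowing}~\cite{KV99}. Let $\pi:O\to O'$ be onto. Replacing each direction $o$ by $\pi(o)$ in an alternating automaton yields one that accepts an $O'$-tree $t$ if and only if the original accepts $t\circ\pi$, with $\pi$ applied letter by letter.
\item \emph{Emptiness} of a nondeterministic automaton of size $S$ with $p$ priorities is decidable in time $S^{O(p)}$.
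\end{itemize}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $a_1\succ\dots\succ a_n$ represent the levels of $T$, and let $O_i$ be the set of $\sim_{a_i}$-classes of actions. There are natural surjections $O_i\to O_{i+1}$. Take the summary of Proposition~\ref{prop:summary} and divide its components into \emph{blocks} $0,\dots,n$. Block $i$ contains the components visible to $a_1,\dots,a_i$ and hidden from $a_{i+1},\dots,a_n$. Write accordingly $D=Z_0\times\dots\times Z_n$.

For $i\ge1$ let $\Lambda_i$ be the set of triples $(\gamma_i,z_i,\nu_i)$, where $z_i\in Z_i$, $\nu_i:O_i\to Z_i$, and $\gamma_i$ chooses an action $\gamma_i(a,[w]_a)$ for each team member $a$ of level $i$ and each $\sim_a$-class of worlds. An $O_i$-tree over $\Lambda_i$ is \emph{coherent} if $z_i$ at the root is block $i$ of $f(\varepsilon)$, and $z_i$ at each node $xo$ equals the value $\nu_i(o)$ given at $x$. A deterministic safety automaton with $|Z_i|$ states checks coherence.

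\emph{The first automaton.} Let $\mathcal U$ be a universal co-B\"uchi word automaton that reads the truth values of the atoms and knowledge subformulas along a play, and accepts if the play meets the objective. Two states suffice for reachability, and $2^{O(N)}$ for LTLK~\cite{VW94}.

We define a universal automaton $\mathcal B_1$ on $O_1$-trees over $\Lambda_1\times\dots\times\Lambda_n$. Its states are the triples $(w,z_0,\kappa)$ with $w\in W$, $z_0\in Z_0$ and $\kappa$ a state of $\mathcal U$, and it has the acceptance condition of $\mathcal U$. It starts one copy for each $w\in W_\iota$, with block $0$ of $f(\varepsilon)$ and the initial state of $\mathcal U$. A copy forms $z=(z_0,z_1,\dots,z_n)$ from its state and the current label. If at $(w,z)$ it is the turn of a team member $a$ of level $i$, the copy selects the action $\gamma_i(a,[w]_a)$ and rejects if it is unavailable. Otherwise it selects all available actions. For each selected action $\alpha$, with $z'=\delta(z,\alpha)$,
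\begin{itemize}
\item it rejects unless $z'_i=\nu_i([\alpha]_{a_i})$ for all $i\ge1$;
\item it sends $(w,z'_0,\kappa')$ in direction $[\alpha]_{a_1}$, for every successor $\kappa'$ of $\kappa$ on the truth values given by $(w,z)$.
\end{itemize}

We claim that the team wins if and only if there are coherent trees $t_1,\dots,t_n$ such that $\mathcal B_1$ accepts the tree $[u]_{a_1}\mapsto(t_1([u]_{a_1}),\dots,t_n([u]_{a_n}))$.

Given a winning strategy, label the node $[u]_{a_i}$ of $t_i$ with the prescribed actions (arbitrary where none is prescribed), block $i$ of $f(u)$, and the map that sends $[\alpha]_{a_i}$ to block $i$ of $f(u\alpha)$. These labels are well defined by uniformity and (S1). The trees are coherent and the copies of $\mathcal B_1$ follow the outcomes, so $\mathcal B_1$ accepts.

Conversely, suppose that such trees are given. A copy that has followed $wu$ forms $z=f(u)$. Indeed this holds at the root, and the test on $\nu_i$ together with coherence carries it from $u$ to $u\alpha$. So the copies follow exactly the outcomes of the uniform strategy given by the $\gamma_i$, and all these outcomes meet the objective. If the strategy prescribes an unavailable action somewhere, then by (H3) it does so on a whole class, which no outcome meets. There we replace it by an available action. This proves the claim.

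\emph{The elimination.} Suppose that $\mathcal B_i$ runs on $O_i$-trees over $\Lambda_i\times\dots\times\Lambda_n$. Make it nondeterministic, take the product with the coherence automaton for $\Lambda_i$, and project $\Lambda_i$ away. Call the result $\mathcal C_i$. If $i<n$, let $\mathcal B_{i+1}$ be the narrowing of $\mathcal C_i$ to $O_{i+1}$. By the claim, the team wins if and only if $\mathcal C_n$ is nonempty. The number $s_i$ of states of $\mathcal B_i$ satisfies
\[ s_1=O(|W|\cdot|Z_0|\cdot s_{\mathcal U}),\qquad s_{i+1}\le2^{\poly(s_i)}\cdot|Z_i|, \]
where $s_{\mathcal U}$ is the number of states of $\mathcal U$.

\emph{The count.} Let $h$ be finite. Let $\rho_i\le h$ be the greatest length of a ladder ending in $a_i$, with $\rho_1=0$ if $a_1$ is omniscient. Since $a_{i+1}\not\succeq a_i$, we have $\rho_{i+1}\ge\rho_i+1$. A component of block $i-1$ is hidden from $a_i$, so its ladder can be extended by $a_i$, and its rank is at most $\rho_i-1$. Hence $|Z_{i-1}|$ is $\rho_i$-exponential; if $\rho_1=0$, then block $0$ is empty and $|Z_0|=1$. By induction, $s_i$ is $\rho_i$-exponential for reachability, and $\max(\rho_i,i)$-exponential for LTLK.

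Put $H=h$ for reachability and $H=\max(h,n)$ for LTLK. All alphabets and transition tables have $(H+1)$-exponential size and are computed in $(H+1)$-exponential time. The automaton $\mathcal C_n$ has only $H$-exponentially many priorities. Its emptiness is therefore decided in $(H+1)$-exponential time. The polynomials in these bounds depend only on $h$ and $n$.

Without a bound on the height, the algorithm has $O(N)$ stages, each of which costs a bounded number of exponentials. So the problem is in \TOWER.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Tracks and timers}

A \emph{track} is a finite or infinite sequence $(\beta_0,x_0)(\beta_1,x_1)\ldots$, where $\beta_t\in\{0,1\}$ is the \emph{signal} and $x_t\in\Sigma$ is the \emph{letter} of round $t$. The finite alphabet $\Sigma$ contains a blank $\square$, and we put $x_t=\square$ for $t<0$. A \emph{rule} $R$ maps $\Sigma\times\Sigma\times\{0,1\}$ to nonempty subsets of $\Sigma$. The track \emph{obeys $R$ with delay $L$} in round $t$ if
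\[ x_t\in R(x_{t-1},x_{t-L},\beta_t). \]

\begin{lemma}\label{lem:machine}
From an alternating Turing machine and an input $\xi$ one can compute in polynomial time a rule $R_\xi$ and a set of \emph{accepting} letters, with the following property for every $L\ge2$. Let an opponent choose each signal and a writer then choose the letter. The writer can force an accepting letter, while obeying $R_\xi$ with delay $L$ up to that round, if and only if the machine accepts $\xi$ within $L-1$ tape cells. For a deterministic machine, $R_\xi$ ignores the signals.
\end{lemma}

\begin{proof}
Assume that the machine has one tape, infinite to the right, and binary universal choices. We use the standard simulation by a second machine, whose head moves clockwise at every step on a circular tape of $L$ cells. A letter is the new state of this second machine together with the symbol it writes, and $\square$ is the initial state with the blank symbol. Then $x_{t-1}$ gives the current state and $x_{t-L}$ gives the scanned symbol, so its transition table is a rule.

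The second machine marks its first cell as a boundary, writes $\xi$, goes round to the start of $\xi$, and simulates the given machine. It enters a rejecting sink if the input or the simulated head runs into the boundary. Universal choices follow the signals, and existential choices are left to the writer. For a left move it marks the current cell, goes round, and guesses the preceding cell, which gets a second mark. It checks the guess at the next step and goes round to the second mark, erasing both marks. A wrong or missing guess leads to the rejecting sink. This machine has polynomial size and does not depend on $L$.
\end{proof}

A track \emph{starts} in the round of its first non-blank letter, and \emph{rings} in the round of its first letter $!$. It is a \emph{timer of length $L$} if it starts in the round of its first signal $1$ and rings exactly $L$ rounds later. A track whose signals are all $0$ and whose letters are all blank counts as a timer, and so does any prefix of a timer.

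\begin{lemma}\label{lem:timer}
There is a fixed single-valued rule $R_{\mathrm{tim}}$ such that, for all $L\ge2$, a track that obeys $R_{\mathrm{tim}}$ with delay $L$ is a timer of length $L(2^{L-1}+1)$.
\end{lemma}

\begin{proof}
The alphabet is $\{\square,\triangleright,\#,0,\bar0,1,!\}$, where $\bar0$ is a zero that passes on a carry. The value of $R_{\mathrm{tim}}(x,y,\beta)$ is given by the first line that applies:
\[
\begin{array}{l@{\qquad}l}
x=\square & \triangleright\text{ if }\beta=1,\text{ else }\square\\
x={!}\text{ or }y={!} & !\\
y=\square & 0\\
y\in\{\triangleright,\#\} & !\text{ if }x=\bar0,\text{ else }\#\\
x\in\{\#,\bar0\} & \bar0\text{ if }y=1,\text{ else }1\\
\text{otherwise} & 1\text{ if }y=1,\text{ else }0.
\end{array}
\]
From the first signal $1$ on, the letters form blocks of length $L$. Block $0$ is $\triangleright0^{L-1}$. For $0<i<2^{L-1}$, block $i$ is $\#$ followed by $i$ in binary, least significant bit first. Block $2^{L-1}$ is $\#\bar0^{L-1}$, and it is the first to end in $\bar0$. The next letter is the first $!$.
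\end{proof}

A timer lets a finite memory look back along another track. Let $Y$ and $X$ be tracks, where $X$ has signals $\beta_t$, letters $x_t$ and a rule $R$. We say that $Y$ \emph{reports} $y$ in round $t$ if
\begin{itemize}
\item $Y$ started in a round $s<t$ and rings in round $t$, and $y=x_s$; or
\item $Y$ started in round $0$ and has not rung in rounds $0,\dots,t$, and $y=\square$.
\end{itemize}
A letter $x$ \emph{fits} in round $t$ if there is no report, or if the report $y$ satisfies $x\in R(x_{t-1},y,\beta_t)$. The next lemma is immediate from the definitions.

\begin{lemma}\label{lem:report}
Let $Y$ be a timer of length $L$. If $Y$ reports in round $t$, then it reports $x_{t-L}$. It does report in round $t$ if it starts in round $\max(0,t-L)$.
\end{lemma}

All games in this section have the following form. There is one world. Each round consists of the same list of \emph{steps}. In each step a fixed agent chooses a value, such as a signal or a letter, and there is one action for each value. Preconditions test $\turn$ and a step counter, and further conditions only where stated. All signals are chosen by $\env$.

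Each step has an \emph{audience}, a nonempty set of agents that is upward closed for $\succeq$. Two distinct actions are related by $\sim^{\mathcal A}_a$ if and only if they belong to the same step and $a$ is not in its audience. The steps of one track share their audience, whose members \emph{see} the track. A step or track is \emph{public} if its audience is $\Agt$. These relations conform to the architecture, and (H1) and (H2) hold. Whenever $b\not\succeq a$, there is an audience that contains $a$ but not $b$, namely $\{c\mid c\succeq a\}$.

\subsection{The case of reachability objectives}\label{sec:reach}

\begin{proposition}\label{prop:hard}
Let $T$ be a chain. From a ladder of length $h$, an alternating Turing machine, an input $\xi$ and a number $m\ge2$ in unary, one can compute in polynomial time an instance of the synthesis problem with a reachability objective such that, for some $L\ge\exp_h(m)$, the team wins if and only if the machine accepts $\xi$ within $L-1$ cells.
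\end{proposition}

Alternating $h$-exponential space is \EXP{(h+1)}~\cite{CKS81}, so the proposition gives the lower bound for reachability in the first case of Theorem~\ref{thm:main}. In the second case, $k=\infty$ and two incomparable agents of $G$ provide ladders of every length. Taking the length to be a suitable elementary function of $|\xi|$ gives \TOWER-hardness.

If $h=0$, a team member writes one public track. The valuation stores its last $m$ letters, propositional preconditions enforce $R_\xi$ with delay $m$, and the objective is to write an accepting letter. We devote the rest of this subsection to the case $h\ge1$.

\paragraph*{Definition of the reduction}
Choose $0\le r\le q\le h$ with $q-r\le k$ such that
\[ d_1,\dots,d_r\in P,\qquad d_{r+1},\dots,d_q\in G,\qquad d_{q+1},\dots,d_h\in T. \]
There are tracks $0,\dots,h$, treated in this order in each round, the signal before the letter. Track $h$ is public. Track $j<h$ is seen by $d_j$ and not by $d_{j+1}$.

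Let $L_0=2^m$ and $L_j=L_{j-1}(2^{L_{j-1}-1}+1)\ge2^{L_{j-1}}$, and put $L=L_{h-1}\ge\exp_h(m)$. Track $h$ has the rule $R_\xi$, and tracks $1,\dots,h-1$ have the rule $R_{\mathrm{tim}}$. Track $j\ge1$ is \emph{correct} if it has obeyed its rule with delay $L_{j-1}$ so far. This property depends on track $j$ alone. Track $0$ has only a signal step. Postconditions compute its letters with a counter of $m+1$ bits, so that it is a timer of length $L_0$, and we regard it as always correct. By Lemma~\ref{lem:timer}, a correct track $j<h$ is a timer of length $L_j$.

For $1\le j<h$, the letters of track $j$ are chosen by $\env$ if $j\le q$ and by $d_j$ if $j>q$. Those of track $h$ are chosen by $d_h$ if $q<h$, and by any fixed team member if $q=h$.

For each $j\ge1$, track $j-1$ reports on track $j$. To evaluate reports, the valuation stores the latest signal and letter of each track, and whether the current round is round $0$. For each $j\ge1$ it also stores whether track $j-1$ has started and whether that was in round $0$ or in the current round, whether it rings now or rang earlier, and the letter of track $j$ in the round where track $j-1$ started. At the letter step of track $j$, a propositional formula $\fit_j(x)$ then says that $x$ fits. An atom $\ok_j$ records that all letters of track $j$ so far have fitted. An atom $\acc$ says that a round has just ended and that track $h$ contains an accepting letter. Apart from the binary counter, each variable has a domain of polynomial size and is updated from a bounded number of variables. So all postconditions have polynomial size.

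For $1\le j\le r$, the action that writes $x$ on track $j$ has the additional precondition
\[ K_{d_j}\fit_j(x). \]
Finally, let $\psi_r=\top$ and $\psi_j=K_{d_j}(\psi_{j-1}\to\ok_j)$ for $r<j\le q$. The objective is
\[
\varphi=\begin{cases}
\acc\wedge\psi_h&\text{if }q=h,\\
\acc\wedge(\psi_q\to\ok_{q+1}\wedge\dots\wedge\ok_h)&\text{if }q<h.
\end{cases}
\]
It has modal depth $q-r\le k$. We treat the three parts of the ladder in turn.

\begin{lemma}\label{lem:pre}
A sequence of actions that follows the order of the steps forms a history if and only if its tracks $1,\dots,r$ are correct.
\end{lemma}

\begin{proof}
We use induction on the length. Consider a history just before the letter step of track $j\le r$ in round $t$. We must show that $K_{d_j}\fit_j(x)$ holds if and only if writing $x$ keeps track $j$ correct.

Suppose that writing $x$ keeps it correct. Every $\sim_{d_j}$-equivalent history has the same track $j$, and by induction its track $j-1$ is correct. So $x$ fits there by Lemma~\ref{lem:report}.

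Suppose that it does not. Replace track $j-1$ by a correct one that starts in round $\max(0,t-L_{j-1})$, and leave the other tracks unchanged. By induction the result is a history. Agent $d_j$ does not see the change, and by Lemma~\ref{lem:report} the letter $x$ does not fit there.
\end{proof}

Since rules have nonempty values, some action is always available. Hypothesis (H3) is trivial for $\env$. The actions available to a team member depend only on the step, except when $r=h$, where by Lemma~\ref{lem:pre} they depend only on the step and the public track. So (H3) holds.

\begin{lemma}\label{lem:goal}
Let $r\le j\le q$. At the end of a round, $\psi_j$ holds if and only if track $j$ is correct.
\end{lemma}

\begin{proof}
For $j=r$ both sides are true. Let $j>r$. If track $j$ is correct, then it is correct in every $\sim_{d_j}$-equivalent history. If such a history satisfies $\psi_{j-1}$, then its track $j-1$ is correct by induction, and it satisfies $\ok_j$ by Lemma~\ref{lem:report}.

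If track $j$ violates its rule in round $t$, replace track $j-1$ by a correct one that starts in round $\max(0,t-L_{j-1})$. The result is a history by Lemma~\ref{lem:pre}. It is $\sim_{d_j}$-equivalent to the given one and satisfies $\psi_{j-1}\wedge\neg\ok_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
We show that the team wins if and only if the writer of Lemma~\ref{lem:machine} wins with delay $L$.

Let $q=h$. By Lemma~\ref{lem:goal}, the objective says that the public track is correct and contains an accepting letter. A winning strategy of the writer is thus uniform and winning for the team. Conversely, a winning strategy of the team gives one for the writer, by letting $\env$ play only signals $0$ and blank letters on the other tracks.

Let $q<h$, and suppose that the writer wins. Let $d_h$ play her strategy, and let each $d_j$ with $q<j<h$ keep track $j$ correct. This is uniform because $d_j$ sees track $j$. Consider the end of the first round with an accepting letter. If track $q$ is incorrect, then $\psi_q$ is false. Otherwise tracks $q,\dots,h$ are all correct, and $\ok_{q+1},\dots,\ok_h$ hold by Lemma~\ref{lem:report}. In both cases $\varphi$ holds.

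Conversely, fix a winning strategy of the team. A \emph{test} is an outcome in which $\env$ keeps track $q$ correct and plays only signals $0$ and blank letters on the tracks below $q$. By Lemma~\ref{lem:pre}, every choice of signal sequences for tracks $q,\dots,h$ gives exactly one test.

Since $T$ is a chain, $d_{q+1}\succ\dots\succ d_h$. If $q\le i<j$, then $d_{i+1}\succeq d_j$ and $d_{i+1}$ does not see track $i$, so $d_j$ does not see it either. Thus, for $j>q$, none of the writers of tracks $j,\dots,h$ sees any of the tracks $q,\dots,j-1$. Uniformity and induction on time give
\begin{equation}\label{eq:indep}
\text{in a test, track $j>q$ depends only on the signals of tracks $j,\dots,h$.}
\end{equation}

Fix the signals of track $h$, and consider only tests with these signals. Each of them reaches $\varphi$, so by~\eqref{eq:indep} they all have their first accepting letter in the same round $\tau$. In a test $\psi_q$ holds at the end of every round, and an atom $\ok_j$ that becomes false stays false. Hence $\ok_{q+1},\dots,\ok_h$ hold at the end of round $\tau$ in all these tests.

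We prove by induction on $j\ge q$ that track $j$ is correct up to round $\tau$ in all these tests. For $j=q$ this is part of the definition. Let $j>q$, and take a test and a round $t\le\tau$. Change only the signals of track $j-1$, so that the first $1$ occurs in round $\max(0,t-L_{j-1})$. By~\eqref{eq:indep}, the new test has the same track $j$. By induction and Lemma~\ref{lem:report}, its track $j-1$ reports in round $t$ the letter of track $j$ from round $t-L_{j-1}$. Since $\ok_j$ holds, track $j$ obeys its rule in round $t$.

So, for every sequence of signals on track $h$, that track is correct up to an accepting letter. Fixing all other signals to $0$ gives a winning strategy for the writer.
\end{proof}

\subsection{The case of temporal objectives}

A reachability objective $\varphi$ is equivalent to the LTLK objective $\Ev\varphi$. The following proposition therefore completes the first two cases of Theorem~\ref{thm:main}. It is needed only when the team has an omniscient member.

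\begin{proposition}
If $T$ is a chain with $n$ levels, the synthesis problem is \EXP{(n+1)}-hard for propositional actions and LTL objectives.
\end{proposition}

\begin{proof}
Let $d_1\succ\dots\succ d_n$ represent the levels. Use the construction of Section~\ref{sec:reach} with $n$ in place of $h$ and $r=q=0$, but omit track $0$ and $\ok_1$. After the letter step of track $1$, insert a public step in which $\env$ may \emph{challenge}, at most once in a play.

Let the atom $e$ hold exactly after this step in every round, and let $\ch$ hold exactly after the challenge. Let $b_1,\dots,b_m$ store the number of the round modulo $2^m$. For track $1$ in round $t$, let $\ell_y$ say that $x_t=y$, and let $\mathsf{good}_y$ say that $x_t$ is allowed by the rule on $(x_{t-1},y,\beta_t)$. Postconditions can maintain all these atoms. Define
\begin{align*}
\mathsf{same}&=e\wedge\Ev\ch\wedge\textstyle\bigwedge_{i}\bigl(b_i\leftrightarrow\Ev(\ch\wedge b_i)\bigr),&
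\mathsf{prev}&=\mathsf{same}\wedge\mathbf X(\neg\mathsf{same}\;\mathbf U\;\ch),\\
\mathsf{old}_y&=\Ev(\mathsf{prev}\wedge\ell_y)\quad(y\ne\square),&
\mathsf{old}_\square&=\textstyle\bigwedge_{y\ne\square}\neg\mathsf{old}_y .
\end{align*}
If round $t$ is challenged, then $\mathsf{prev}$ holds exactly at the $e$-position of round $t-2^m$, and nowhere if $t<2^m$. So $\chi=\bigwedge_y\bigl(\mathsf{old}_y\to\neg\Ev(\ch\wedge\neg\mathsf{good}_y)\bigr)$ says that track $1$ obeys its rule with delay $L_0$ in the challenged round, if there is one. The objective is $\chi\wedge\Ev(\acc\wedge\ok_2\wedge\dots\wedge\ok_n)$, which has polynomial size.

If the writer wins, the team wins by following her strategy and keeping all tracks correct forever. Conversely, fix a winning strategy. In an outcome without a challenge, track $1$ is always correct, since $\env$ could otherwise challenge right after a mistake. Take these outcomes as the tests. The proof of Proposition~\ref{prop:hard} now applies, with the induction starting at $j=1$.
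\end{proof}

\subsection{Undecidability for two incomparable agents}

\begin{proof}[Proof of the third case of Theorem~\ref{thm:main}]
Let $a$ and $b$ be incomparable. We use a track $Y_a$ seen by $a$ and not by $b$, and a track $Y_b$ seen by $b$ and not by $a$.

\emph{Suppose that $a,b\in T$.} As in~\cite{MPS19}, we reduce from the following game on a deterministic finite automaton over $\{0,1\}$ with winning and losing states. At the start of a round the game ends if the state is winning or losing. Otherwise an opponent feeds two bits to the automaton, then $a$ learns only the first and feeds one bit, and then $b$ learns only the second and feeds one bit. Whether $a$ and $b$ can force a win is undecidable~\cite{CL18}. Let the opponent's bits be the signals of $Y_a$ and $Y_b$, and let $a$ and $b$ write their answers as the letters of these tracks. The valuation stores the four bits of the round, the state of the automaton, and whether the game has been won or lost. The objective is the atom that records a win.

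\emph{Suppose that $a,b\in P$.} We reduce from the acceptance problem for deterministic Turing machines. The idea is to let the two tracks verify each other. Each round begins with a public step in which a fixed team member may \emph{call}. Let $L$ be the first round $t\ge2$ in which she calls, with $L=\infty$ as long as there is none. Next come the tracks $Y_a$ and $Y_b$ over $\{\square,\triangleright,!\}$, written by $\env$. Last comes a public track $X$ with the rule $R_\xi$, written by the team member.

Propositional preconditions force $Y_a$ to be blank before its first signal $1$, to carry $\triangleright$ in the round of that signal, and to carry $!$ forever once it has rung. In the other rounds, the letter $!$ has precondition $\theta_a$, the letter $\triangleright$ has precondition $\neg\theta_a$, and $\square$ is unavailable. Here
\begin{align*}
\theta_a={}&(\text{$Y_a$ started in round $0$, and the current round is $L$})\\
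&\vee\hat K_a(\text{$Y_b$ started one round before $Y_a$, and rang in the previous round}).
\end{align*}
The statements in parentheses can be maintained with a constant number of atoms. The track $Y_b$ is treated symmetrically. Writing $x$ on $X$ has precondition $K_b\fit(x)$, with reports given by $Y_a$.

We claim that the histories are exactly the sequences in which $Y_a$ and $Y_b$ are timers of length $L$ and $X$ obeys $R_\xi$ with delay $L$. For $L=\infty$ this means that the timers have not rung and that $x_{t-L}=\square$. A call in round $t$ does not alter these conditions for earlier rounds.

We use induction on the length. Suppose that in round $t$ the track $Y_a$ has started in round $s<t$ and has not yet rung. If $s=0$, then $\theta_a$ holds if and only if $t=L$. Let $s>0$. Agent $a$ knows $s$ and $L$, and $Y_b$ is a timer of length $L$ in every history she considers possible. So $\theta_a$ implies $t-1=s-1+L$. Conversely, if $t=s+L$, then replacing $Y_b$ by a timer that starts in round $s-1$ gives a history that witnesses $\theta_a$. Thus $Y_a$ rings exactly when $t=s+L$. The case of $Y_b$ is symmetric. The case of $X$ is as in Lemma~\ref{lem:pre}, because $b$ sees $X$ and does not see $Y_a$.

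By the claim some action is always available, and the actions available to the team depend only on public data, so (H3) holds. The objective is $\acc\wedge(L\ne\infty)$, where $\acc$ refers to $X$. By Lemma~\ref{lem:machine}, the team wins if and only if the machine accepts $\xi$ within $L-1$ cells for some $L$, that is, if and only if it accepts $\xi$.
\end{proof}

\section{Perspectives}

We have determined the complexity of reachability and LTLK synthesis in DEL games for every architecture and every bound on the modal depth of the objective. Preconditions, objectives and strategies each cost an exponential in the same circumstance, namely when an agent may miss something that the previous agent of a ladder observes. The initial uncertainty has no effect on the complexity class.

Two questions lie outside this classification. Our lower bounds use postconditions throughout, so they do not settle the case of actions that change no fact other than the turn. Also, our language has no common knowledge operator, and it would be interesting to extend ladders to groups of agents.

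\end{document}
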